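\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathsf M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{An elementary approach to the singular subspace of convolution operators on locally compact groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of M\u antoiu and Tiedra de Aldecoa which locates the pure point and singular
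subspaces of a convolution operator $H_\mu$ on a locally compact group. It uses only the spectral theorem and
polynomial approximation. Both subspaces are treated at once, and one moment of the measure $\mu$ is required
instead of three.
\end{abstract}

%--------------------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------------------

Let $H$ be a selfadjoint operator in a Hilbert space $\HH$, and let $E_H$ be its spectral measure. The
\emph{singular subspace} $\HH_{\rm s}(H)$ consists of the vectors $h$ such that
$$
h=E_H(N)h\quad\hbox{for some Borel set $N\subset\R$ of Lebesgue measure zero.}
$$
It contains the \emph{pure point subspace} $\HH_{\rm p}(H)$, which is the closed span of the eigenvectors. When
$\HH_{\rm s}(H)=\{0\}$, the operator $H$ is called \emph{purely absolutely continuous}.

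This note concerns the operator $H_\mu$ of convolution with a measure $\mu$ on a locally compact group $X$.
M\u antoiu and Tiedra de Aldecoa \cite[Thm.~2.2]{MT07} proved that $\HH_{\rm p}(H_\mu)$ and $\HH_{\rm s}(H_\mu)$
lie in the kernel of $H_{\Phi\mu}$ whenever $\Phi:X\to\R$ is a continuous morphism satisfying certain moment and
commutation conditions, which are stronger for the second subspace than for the first. They construct an unbounded
conjugate operator, and then apply the virial theorem and the method of the weakly conjugate operator of
\cite{BKM,BM97}.

We show that no conjugate operator is needed. If $\Phi\mu$ commutes with $\mu$, then
$$
[\Phi,p(H_\mu)]=p'(H_\mu)H_{\Phi\mu}
$$
for every polynomial $p$. The matrix elements of the left-hand side are controlled by the supremum of $|p|$, hence
by the integral of $|p'|$ if $p(0)=0$. Letting $p'$ approach the characteristic function of a null set $N$ gives
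$E_{H_\mu}(N)H_{\Phi\mu}=0$, and the theorem follows.

Section \ref{secresult} contains the statements and a comparison with other methods. The proof occupies Section
\ref{secproof}, and three examples are given in Section \ref{secexamples}.

The ingredients have known origins. That $\Phi$ acts as a derivation on convolution products is the starting point
of \cite{MT07}. The formula for the commutator with a power is the one used by Wielandt \cite{Wie49} for the
canonical commutation relation, and bounding a spectral measure by the Lebesgue measure through a commutator is an
idea of Putnam \cite{Put67}. The closest arguments belong to the theory of time operators. Miyamoto \cite{Miy01}
deduced the absolute continuity of $H$ from the relation $T\e^{-itH}=\e^{-itH}(T+t)$ with $T$ symmetric, and Arai
\cite{Ara05} obtained absolute continuity on a subspace when $T+t$ is replaced by $T+K(t)$, with $K(t)$ bounded and
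selfadjoint. Our situation fits into Arai's framework, so we claim no novelty for the abstract principle. Our
contribution is to apply it to the theorem of \cite{MT07}, by an argument that also dispenses with the unitary
group. Among later works, the review \cite{MRT08} follows the original proof, \cite{RT09} studies convolution
operators by Mourre theory under stronger commutation assumptions, and \cite{RT21} derives decay of matrix
coefficients from commutator identities.

%--------------------------------------------------------------------------------
\section{The main result}\label{secresult}
%--------------------------------------------------------------------------------

\subsection{Statement of the main result}

Throughout, $X$ is a locally compact group with a left Haar measure, and $\HH:=\mathsf L^2(X)$, with scalar product
linear in the second argument. We write $\M(X)$ for the convolution algebra of bounded complex Radon measures on
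$X$, with involution $\nu^*(A):=\overline{\nu(A^{-1})}$. For $\nu\in\M(X)$ and $g\in\HH$, the integral
$$
(H_\nu g)(x):=\int_X\dd\nu(y)\,g(y^{-1}x)
$$
converges absolutely for almost every $x$. It defines a bounded operator $H_\nu$ in $\HH$, and $\nu\mapsto H_\nu$
is an injective $^*$-representation of $\M(X)$ \cite[Thm.~20.12 \& Sec.~22]{HR63}. In particular, $H_\mu$ is
selfadjoint if $\mu=\mu^*$.

A \emph{real character} is a continuous function $\Phi:X\to\R$ such that $\Phi(xy)=\Phi(x)+\Phi(y)$ for all
$x,y\in X$. The notation $\Phi^k\mu\in\M(X)$ means that $\Phi^k$ is $|\mu|$-integrable. Square brackets denote
commutators, both of operators and in $\M(X)$. The following notions come from \cite[Def.~2.1]{MT07}.

\begin{Definition}\label{defadapted}
Given $\mu=\mu^*\in\M(X)$, a real character $\Phi$ is called
\begin{enumerate}
\item[(a)] \emph{semi-adapted} if $\Phi\mu,\Phi^2\mu\in\M(X)$ and $[\mu,\Phi\mu]=0$,
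\item[(b)] \emph{adapted} if, in addition, $\Phi^3\mu\in\M(X)$ and $[\Phi\mu,\Phi^2\mu]=0$.
\end{enumerate}
The intersection of the kernels $\ker(H_{\Phi\mu})$ over all semi-adapted $\Phi$ is denoted by $\K^1_\mu$, and the
intersection over all adapted $\Phi$ by $\K^2_\mu$.
\end{Definition}

Theorem 2.2 of \cite{MT07} asserts that $\HH_{\rm p}(H_\mu)\subset\K^1_\mu$ and
$\HH_{\rm s}(H_\mu)\subset\K^2_\mu$. Both inclusions are contained in the next statement.

\begin{Theorem}\label{main}
Let $\mu=\mu^*\in\M(X)$. For every real character $\Phi$ such that $\Phi\mu\in\M(X)$ and $[\mu,\Phi\mu]=0$, one has
\begin{equation}\label{inclusion}
\HH_{\rm s}(H_\mu)\subset\ker(H_{\Phi\mu}).
\end{equation}
Consequently,
$$
\HH_{\rm p}(H_\mu)\subset\HH_{\rm s}(H_\mu)\subset\K^1_\mu\subset\K^2_\mu.
$$
\end{Theorem}

We also recover \cite[Cor.~2.3]{MT07}.

\begin{Corollary}\label{constant}
Let $\mu$ and $\Phi$ be as in Theorem \ref{main}, and suppose that $\Phi^2=c$ on $\supp(\mu)$ for some constant
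$c\ne0$. Then $\HH_{\rm s}(H_\mu)=\ker(H_\mu)=\ker(H_{\Phi\mu})$.
\end{Corollary}

\subsection{Comments and remarks}

Nothing in this subsection is used in the proofs.

\medskip

(A) The proof in \cite{MT07} uses the closure of the symmetrized product of $\Phi$ and $-iH_{\Phi\mu}$ as a
conjugate operator. One has to show that it is selfadjoint, that it is reduced by $\ker(H_{\Phi\mu})$, which takes a
second conjugate operator, and that its unitary group extends to an auxiliary Hilbert space. Absolute continuity
then comes from the limiting absorption principle of \cite{BM97}. None of these steps occurs below. On the other
hand, that method also yields resolvent estimates. They are not part of the theorem, and we do not recover them.

\medskip

(B) The link with time operators is as follows. Applying Lemma \ref{chain} below to the partial sums of the
exponential series, and using that multiplication by $\Phi$ is a closed operator, one gets on its domain
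$$
\Phi\,\e^{-itH_\mu}=\e^{-itH_\mu}(\Phi-itH_{\Phi\mu}).
$$
This is a generalized weak Weyl relation in the sense of \cite{Ara05}. To conclude from it, one still has to pass
from the unitary group back to the spectral measure, for instance by Fourier analysis. Applying the lemma directly
to the primitive of a polynomial avoids both steps.

\medskip

(C) The hypotheses of Theorem \ref{main} are weaker than those of \cite{MT07} only with respect to moments, because
the relation $[\Phi\mu,\Phi^2\mu]=0$ in Definition \ref{defadapted}(b) follows from the other conditions. Indeed,
multiplication by $\Phi$ is a derivation, and applying it twice to $[\mu,\Phi\mu]=0$ gives
$$
[\mu,\Phi^2\mu]=0\qquad\hbox{and}\qquad[\Phi\mu,\Phi^2\mu]=[\Phi^3\mu,\mu].
$$
So, with $T:=H_{\Phi^3\mu}$, the operator $S:=[T,H_\mu]=[H_{\Phi\mu},H_{\Phi^2\mu}]$ commutes with $H_\mu$. It
follows that $\e^{-itH_\mu}T\e^{itH_\mu}=T+itS$. The left-hand side is bounded in $t$, hence $S=0$. This last
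implication is classical; compare \cite{Put54}.

%--------------------------------------------------------------------------------
\section{Proof of the main result}\label{secproof}
%--------------------------------------------------------------------------------

Fix $\mu$ and $\Phi$ as in Theorem \ref{main}, and put
$$
H:=H_\mu,\qquad K:=H_{\Phi\mu},\qquad\D:=\{g\in\HH\mid\Phi g\in\HH\}.
$$
The bounded operators $H$ and $K$ commute by hypothesis. The subspace $\D$ is dense, since it contains the
continuous functions with compact support.

\subsection{The chain rule for polynomials}

\begin{Lemma}\label{chain}
For every polynomial $p$ and every $g\in\D$, one has $p(H)g\in\D$ and
$$
\Phi\,p(H)g-p(H)\Phi g=p'(H)Kg.
$$
\end{Lemma}

\begin{proof}
Multiply the identity $\Phi(x)=\Phi(y^{-1}x)+\Phi(y)$ by $g(y^{-1}x)$ and integrate against $\dd\mu(y)$. This gives
\begin{equation}\label{leibniz}
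\Phi Hg=H\Phi g+Kg
\end{equation}
almost everywhere. The right-hand side is in $\HH$, so $H\D\subset\D$. Applying \eqref{leibniz} to the vectors
$H^jg\in\D$, we get for $n\ge1$
$$
\Phi H^ng-H^n\Phi g=\sum_{j=0}^{n-1}H^{n-1-j}(\Phi H-H\Phi)H^jg
=\sum_{j=0}^{n-1}H^{n-1-j}KH^jg=nH^{n-1}Kg.
$$
The claim follows by linearity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f,g\in\D$, and consider the complex Borel measure $m(A):=\langle f,E_H(A)Kg\rangle$, which is carried by the
interval $I:=[-\|H\|,\|H\|]$. Given a polynomial $q$, set $p(t):=\int_0^t\dd s\,q(s)$. By Lemma \ref{chain}, and
because $\Phi$ is real,
$$
\int_I\dd m(t)\,q(t)=\langle f,p'(H)Kg\rangle=\langle\Phi f,p(H)g\rangle-\langle f,p(H)\Phi g\rangle.
$$
Since $\|p(H)\|\le\sup_I|p|\le\int_I\dd t\,|q(t)|$, we obtain
\begin{equation}\label{bound}
\left|\int_I\dd m(t)\,q(t)\right|\le\big(\|\Phi f\|\,\|g\|+\|f\|\,\|\Phi g\|\big)\int_I\dd t\,|q(t)|.
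\end{equation}
Both sides are continuous in $q$ for the norm of $\mathsf L^1(I,\dd|m|+\dd t)$. Continuous functions are dense in
this space, and so are polynomials by the Weierstrass theorem. Therefore \eqref{bound} holds for every bounded Borel
function $q$.

Let $N\subset\R$ be a Borel set of Lebesgue measure zero. Taking $q=\chi_N$ in \eqref{bound} gives
$\langle f,E_H(N)Kg\rangle=0$ for all $f,g\in\D$, hence $E_H(N)K=0$. Any $h\in\HH_{\rm s}(H)$ satisfies $h=E_H(N)h$
for some such $N$. As $K$ commutes with $H$, it commutes with $E_H(N)$, and
$$
Kh=KE_H(N)h=E_H(N)Kh=0.
$$
This proves \eqref{inclusion}. Intersecting over all semi-adapted $\Phi$ gives
$\HH_{\rm s}(H_\mu)\subset\K^1_\mu$, and $\K^1_\mu\subset\K^2_\mu$ because adapted characters are semi-adapted.
\end{proof}

\begin{proof}[Proof of Corollary \ref{constant}]
As in \cite{MT07}, we exchange the roles of $\mu$ and $\nu:=i\Phi\mu$. One has $\nu^*=\nu$ because
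$\Phi(x^{-1})=-\Phi(x)$, and $\Phi\nu=ic\mu$ commutes with $\nu$. Theorem \ref{main} thus applies to both measures,
and
$$
\ker(H_\mu)\subset\HH_{\rm s}(H_\mu)\subset\ker(H_{\Phi\mu})=\ker(H_\nu)\subset\HH_{\rm s}(H_\nu)
\subset\ker(H_{\Phi\nu})=\ker(H_\mu).
$$
All these subspaces therefore coincide.
\end{proof}

\begin{Remark}\label{abstractversion}
The group is used only to obtain \eqref{leibniz}. The inclusion $\HH_{\rm s}(H)\subset\ker(K)$ holds, with the same
proof, whenever $H$ is bounded and selfadjoint, $K$ is bounded and commutes with $H$, and $\Phi H-H\Phi=K$ on $\D$
for a symmetric operator $\Phi$ whose domain $\D$ is dense and invariant under $H$.
\end{Remark}

%--------------------------------------------------------------------------------
\section{Examples}\label{secexamples}
%--------------------------------------------------------------------------------

Applications to central groups, abelian groups and semidirect products can be found in \cite[Sec.~4]{MT07}. The
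examples below only illustrate the scope of our hypotheses.

\subsection{A measure without second moment}

Take $X=\Z$ and $\mu:=\sum_{n\ne0}in^{-3}\delta_n$, so that $\mu=\mu^*$. Every real character is a multiple of
$\Phi(n):=n$, and $\Phi^2\mu\notin\M(\Z)$. Thus only the zero character is semi-adapted, and
$\K^1_\mu=\K^2_\mu=\HH$. However, $\Phi\mu$ belongs to $\M(\Z)$ and commutes with $\mu$. The Fourier transform turns
$H_{\Phi\mu}$ into multiplication by
$$
2i\sum_{n\ge1}\frac{\cos(n\theta)}{n^2}=i\Big(\frac{\pi^2}3-\pi\theta+\frac{\theta^2}2\Big),
\qquad\theta\in[0,2\pi].
$$
So $H_{\Phi\mu}$ is injective, and \eqref{inclusion} shows that $H_\mu$ is purely absolutely continuous.

\subsection{The lamplighter group}

The condition $[\mu,\Phi\mu]=0$ cannot be omitted. Let $X=(\Z/2\Z)\wr\Z$, and let $\Phi$ be the canonical morphism
onto $\Z$. There is a finite symmetric generating set whose counting measure $\mu$ satisfies
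$\HH_{\rm p}(H_\mu)=\HH$ \cite{GZ01,DS02}. Since $\Phi$ cannot vanish on a generating set, $H_{\Phi\mu}\ne0$ and
\eqref{inclusion} fails.

\subsection{Adjacency operators on graphs}

Let $H$ be the adjacency operator of a simple graph of bounded degree, and let $\Phi$ be a real function on the
vertices with bounded increments along the edges. Then \eqref{leibniz} holds with the bounded operator
$(Kg)(x):=\sum_{y\sim x}[\Phi(x)-\Phi(y)]g(y)$. The relation $HK=KH$ reads
$$
\sum_{z\sim x,\ z\sim y}[2\Phi(z)-\Phi(x)-\Phi(y)]=0\quad\hbox{for all vertices }x,y,
$$
which means that $\Phi$ is semi-adapted to the graph in the sense of \cite{MRT07}. In that case Remark
\ref{abstractversion} shows that $H$ is purely absolutely continuous on $\ker(K)^\perp$. This gives Theorems 3.2 and
3.3(b) of \cite{MRT07} at once.

%--------------------------------------------------------------------------------
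\end{document}
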